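# A short proof of the universality of $L(\mathbb F_\infty)$ for rigid $C^*$-tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Brothier, Hartglass and Penneys that every countably generated rigid $C^*$-tensor category is a category of bifinite bimodules over $L(\mathbb F_\infty)$. The factor is a corner of the semicircular algebra of a graph with infinitely many edges between any two vertices, and we identify it by a change of generators. Adding an absorption argument, we also reprove Hartglass's theorem that the Guionnet–Jones–Shlyakhtenko factors are isomorphic to $L(\mathbb F_\infty)$ in infinite depth.

## 1. Introduction

Since Jones's work on the index [J], subfactors have been studied through the bimodules they generate. The bifinite bimodules over a $\mathrm{II}_1$ factor form a rigid $C^*$-tensor category, and it is natural to ask which abstract categories occur over a given factor.

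Popa showed that every standard lattice comes from a subfactor [P], and Popa and Shlyakhtenko showed that both factors can be taken to be $L(\mathbb F_\infty)$ [PS]. For tensor categories, Hayashi and Yamagami treated the amenable case over the hyperfinite factor [HY], and Yamagami treated the countably generated case over amalgamated free products [Y]. The following theorem is due to Brothier, Hartglass and Penneys [BHP]. It is the main theorem of Chapter 3 of [H2].

**Theorem A.** *Let $\mathcal C$ be a countably generated rigid $C^*$-tensor category with simple unit. There is a fully faithful unitary tensor functor $U\mapsto H_U$ from $\mathcal C$ to the bifinite bimodules over $L(\mathbb F_\infty)$, with Connes fusion as tensor product. It takes conjugates to contragredients, and the left and right dimensions of $H_U$ both equal $d(U)$.*

Our method also gives the main theorem of [H1], which is Chapter 2 of [H2]. It concerns the Jones tower $M_0\subset M_1\subset\cdots$ that Guionnet, Jones and Shlyakhtenko (GJS) associate to a subfactor planar algebra [GJS1].

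**Theorem B.** *If the planar algebra has infinite depth, then $M_k\cong L(\mathbb F_\infty)$ for all $k$.*

The proof of Theorem A in [BHP] passes to a planar algebra and computes relative commutants by a spectral analysis of the cup element. It then identifies the factor by adding edges to a graph one at a time and checking that each inclusion is a standard embedding in the sense of [D1]. This last step rests on the case analysis of [H1]. Giorgetti and Yuan [GY] later removed the planar algebra. They construct factors from Tomita bimodules, identify a corner, realize $\mathcal C$ by endomorphisms, and convert these to bimodules.

### Outline of the proof

We use every simple object infinitely often as a generator. The resulting graph has infinitely many edges between any two vertices, and this surplus drives all three steps.

1. One loop at each vertex generates a copy of $L^\infty[0,\infty)$, in which the vertices are intervals. Dividing the half-line differently, we make all the weights equal. The algebra is then visibly $L(\mathbb F_\infty)\bar\otimes B(\ell^2)$.
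2. We place the generators on a Fock space built inside $\mathcal C$. The bimodules are spaces of operators on it, and fusion is composition.
3. A bimodule map commutes with infinitely many loops. A single moment computation shows that it comes from $\mathcal C$.

For Theorem B, we show that the algebra of an infinite principal graph is unchanged when all the missing edges are added.

We use no interpolated free group factors, free dimension, standard embeddings or structure theorems for amalgamated free products. Nor do we use the recently announced isomorphism of the free group factors [O]. The finite-depth parameter formulas and the Fuss–Catalan results of [H2] are not treated here.

**Sources of the ideas.** Graph algebras, and their appearance on compressing by minimal projections, come from [GJS1, GJS2, H1, BHP]. Cutting semicircular elements and using polar parts as matrix units go back to Voiculescu [V], Rădulescu [R1, R2] and Dykema [D2]. Step 1 is a form of the mechanism behind Rădulescu's computation of the fundamental group of $L(\mathbb F_\infty)$; see also [S1, PS]. Working directly in $\mathcal C$, with letters in conjugate pairs, follows [GY]. Absorption of $L(\mathbb F_\infty)$ as a free factor is a theme of [DR, PS]. The contribution here is to combine these ideas so that no induction over graphs and no separate proof of factoriality is needed for Theorem A.

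**Organization.** Section 2 recalls semicircular families. Section 3 carries out Step 1, and Section 4 proves Theorem A. Section 5 proves Theorem B and does not depend on Section 4.

## 2. Preliminaries

**Notation 2.1.** Throughout, $N$ is a von Neumann algebra with a faithful normal semifinite trace $\operatorname{Tr}$, and $D\subset N$ is a unital von Neumann subalgebra on which $\operatorname{Tr}$ is semifinite. Isomorphisms preserve traces. A projection is called finite if its trace is finite. Freeness in a finite corner refers to the normalized trace.

**Definition 2.2.** Let $\mathcal E$ be a countable set with an involution $e\mapsto\bar e$, and let $q_e\in D$ be finite projections. Elements $x_e\in q_eNq_{\bar e}$ with $x_e^*=x_{\bar e}$ form an *edge family over $D$* if
$$
\operatorname{Tr}(x_eP)=\sum_{P=A\,x_{\bar e}\,B}\operatorname{Tr}(q_{\bar e}A)\operatorname{Tr}(q_eB)
\tag{W}
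$$
for every $e$ and every monomial $P=d_0x_{e_1}d_1\cdots x_{e_n}d_n$ with $n\ge0$ and $d_i\in D$. The sum runs over the positions $r$ with $e_r=\bar e$.

We call $x_e$ an *edge* from $q_e$ to $q_{\bar e}$, and a *loop* if $q_e=q_{\bar e}$. We count $x_e$ and $x_e^*$ as one edge, so subfamilies are always closed under adjoints.

Equation (W) is the Wick recursion for a $D$-valued semicircular system with covariance $E_D(x_edx_f)=\delta_{f,\bar e}\operatorname{Tr}(q_{\bar e}d)\,q_e$. We need four standard facts. For the first three see [S2, Sp] and the summary in [GJS2, §3]. For the free Poisson law see [NS].

**(F1) Existence.** For any $D$ and any choice of the $q_e$, an edge family exists in some larger algebra $N$.

We will use the Fock space model in the following case. Let $\Gamma$ be a countable graph with vertex set $V$, oriented edge set $\mathcal E$, reversal $e\mapsto\bar e$, source map $s$, and weights $\mu\colon V\to(0,\infty)$. Take the Hilbert space with orthonormal basis the finite paths, including the vertices as paths of length zero. Let $p_v$ project onto the paths starting at $v$. Put
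$$
\ell_e\gamma=\mu(s(e))^{1/2}\,e\gamma,\qquad x_e=\ell_e+\ell_{\bar e}^*,
$$
where $e\gamma=0$ if it is not a path. Then $\mathcal N(\Gamma)=W^*(p_v,x_e)$ has the faithful normal semifinite trace $\operatorname{Tr}(y)=\sum_v\mu(v)\langle yv,v\rangle$, and $(x_e)$ is an edge family over $\ell^\infty(V)$ with $q_e=p_{s(e)}$.

**(F2) Loops.** Loops at a single projection $p$ form a free family in $pNp$, free from $pDp$. They are semicircular if $e=\bar e$ and circular otherwise. So if $N$ is generated by $D$ and infinitely many loops at $p$, then $pNp=pDp*L(\mathbb F_\infty)$.

**(F3) Freeness.** Distinct edges are free with amalgamation over $D$. In particular, if $pDp=\mathbb Cp$, the algebras $pW^*(D,x_e)p$ for distinct edges are free in $pNp$.

**(F4) One edge.** If $e\ne\bar e$, then $x_ex_e^*$ has a free Poisson law in $q_eNq_e$, with rate $\operatorname{Tr}(q_{\bar e})/\operatorname{Tr}(q_e)$. This law has no atoms when $\operatorname{Tr}(q_e)\le\operatorname{Tr}(q_{\bar e})$.

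Everything else will follow from three elementary properties of (W).

**Lemma 2.3.**

1. *(Uniqueness.) The algebra generated by $D$ and an edge family is determined by $(D,\operatorname{Tr})$ and the projections $q_e$, up to an isomorphism that fixes $D$ and matches the edges.*
2. *(Change of base.) Let $\mathcal E=\mathcal E_1\sqcup\mathcal E_2$, with all $q_e$ in $D$, and put $D_1=W^*(D,x_e:e\in\mathcal E_1)$. Then $(x_e)_{\mathcal E}$ is an edge family over $D$ if and only if $(x_e)_{\mathcal E_1}$ is one over $D$ and $(x_e)_{\mathcal E_2}$ is one over $D_1$.*
3. *(Change of generators.) Each operation below, applied to any set of edges, gives an edge family over $D$ that generates the same algebra with $D$.*
   - *Moving: replace $x_e$ by $u_ex_eu_{\bar e}^*$, where the $u_e\in D$ are partial isometries with $u_e^*u_e=q_e$.*
   - *Cutting: given finite decompositions $q_e=\sum_iq_{e,i}$ into projections of $D$, replace $x_e$ by the pieces $q_{e,i}x_eq_{\bar e,j}$.*
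   - *Pasting: the reverse of cutting, that is, replace such an array of edges by its sum.*
   - *Splitting: replace a loop $x_e$ with $e\neq\bar e$ by the self-adjoint loops $\sqrt2\operatorname{Re}x_e$ and $\sqrt2\operatorname{Im}x_e$.*

*Proof.* (1) Equation (W) computes the trace of every monomial of positive degree from traces of shorter ones. The GNS construction then gives the isomorphism.

(2) For $e\in\mathcal E_2$, equation (W) over $D$ is exactly equation (W) for the family $\mathcal E_2$, with coefficients $d_i$ that are monomials in $\mathcal E_1$. Both sides are linear and normal in each $d_i$, so the equation holds for all $d_i\in D_1$.

For the converse, use (F1) to construct an edge family over $D$ indexed by $\mathcal E$, with the same projections. It has the two stated properties. Applying (1) over $D$ and then over $D_1$ identifies it with the given family.

(3) For $a,b\in D$ we have $\operatorname{Tr}(ax_ebP)=\operatorname{Tr}(x_ebPa)$. By (W), an occurrence $P=A(b'x_{\bar e}a')B$ contributes
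$$
\operatorname{Tr}(q_{\bar e}\,bAb')\operatorname{Tr}(q_e\,a'Ba).
$$
For moving, this is $\operatorname{Tr}(u_{\bar e}u_{\bar e}^*A)\operatorname{Tr}(u_eu_e^*B)$, as required. For cutting, it vanishes unless the two pieces are adjoint to each other, and then it is $\operatorname{Tr}(q_{\bar e,j}A)\operatorname{Tr}(q_{e,i}B)$. Pasting and splitting follow by taking linear combinations of (W). Each operation can be undone using $D$, so the generated algebra does not change. ∎

## 3. The von Neumann algebra associated to a complete graph

The aim of this section is the following theorem.

**Theorem 3.1.** *Suppose that $\sum_v\mu(v)=\infty$, and that any two vertices of $\Gamma$, equal or not, are joined by infinitely many edges. Then $\mathcal N(\Gamma)$ is a $\mathrm{II}_\infty$ factor, and $p\mathcal N(\Gamma)p\cong L(\mathbb F_\infty)$ for every nonzero finite projection $p$.*

**Definition 3.2.** Let $(p_v)$ be a partition of unity in $D$ by nonzero finite projections. A *complete family on $(p_v)$* is an edge family over $D$ consisting of edges $x^{(n)}_{vw}$ from $p_v$ to $p_w$, for all $v,w$ and $n\in\mathbb N$, with index involution $(n,v,w)\mapsto(n,w,v)$.

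After splitting loops and renumbering, the edges of a graph as in Theorem 3.1 form a complete family.

**Lemma 3.3.** *Suppose that $D$ contains $L^\infty[0,\infty)$ unitally, with the Lebesgue trace. Let $(p_v)$ and $(r_j)$ be two partitions of $[0,\infty)$ into sequences of consecutive bounded intervals. If $N$ is generated by $D$ and a complete family on $(p_v)$, then it is generated by $D$ and a complete family on $(r_j)$.*

*Proof.* Each $p_v$ and each $r_j$ is a finite sum of intervals of the common refinement. For each $n$, cut the $x^{(n)}_{vw}$ along the refinement and paste the pieces along $(r_j)$. The new edges are the finite sums $\sum_{v,w}r_ix^{(n)}_{vw}r_j$. ∎

*Proof of Theorem 3.1.* Write $N=\mathcal N(\Gamma)$ and $D=\ell^\infty(V)$, and fix $t>0$.

*Step 1: the weights may be taken equal to $t$.* Each loop $x^{(0)}_{vv}$ is semicircular, so it generates a diffuse abelian subalgebra of $p_vNp_v$. Together these loops generate a copy $A\supset D$ of $L^\infty[0,\infty)$, in which the $p_v$ are consecutive intervals.

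By change of base, the remaining edges form a complete family over $A$ once the loops are renumbered. By Lemma 3.3, $N$ is generated by $A$ and a complete family on the intervals $[jt,(j+1)t)$. This description does not involve $\mu$. By uniqueness, we may therefore assume that $V=\mathbb N$ and $\mu\equiv t$.

*Step 2: equal weights.* For $j\ge1$ put $y_j=x^{(0)}_{0j}$. Write $y_j=h_ju_j$ for the polar decomposition, with $h_j=(y_jy_j^*)^{1/2}$. By (F4), applied to $y_j$ and $y_j^*$, the law of $h_j$ in $p_0Np_0$ has no atoms, and
$$
u_ju_j^*=p_0,\qquad u_j^*u_j=p_j.
$$
Set $u_0=p_0$. Then the $u_i^*u_j$ are matrix units whose diagonal sums to $1$.

The other edges form an edge family over $Q=W^*(D,y_j:j\geq 1)$. Move them to the loops $u_ix^{(n)}_{ij}u_j^*$ at $p_0$. Now $N$ is generated by the matrix units, the $h_j$ and these loops. Hence $N\cong p_0Np_0\bar\otimes B(\ell^2)$, and $p_0Np_0$ is generated by the $h_j$ and the loops.

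The $h_j$ are free by (F3). By (F2), the loops are free from each other and from $p_0Qp_0$, which contains the $h_j$. So $p_0Np_0$ is a free product of countably infinitely many copies of $L^\infty[0,1]\cong L(\mathbb Z)$, that is, $p_0Np_0\cong L(\mathbb F_\infty)$.

Thus $N$ is a $\mathrm{II}_\infty$ factor whose corners of trace $t$ are isomorphic to $L(\mathbb F_\infty)$. Since $t$ was arbitrary, the theorem follows. ∎

## 4. Bifinite bimodules over $L(\mathbb F_\infty)$

### 4.1 The Fock space of $\mathcal C$

**Assumption 4.1.** We take $\mathcal C$ to be strict and closed under direct sums and subobjects. Let $I\ni\mathbf 1$ be a set of representatives for its simple objects. Since $\mathcal C$ is countably generated, $I$ is countable. We may also assume that $I$ is infinite, because $\mathcal C$ is a full tensor subcategory of its category of finitely supported $\mathbb Z$-graded objects.

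We use standard solutions $R_U\colon\mathbf 1\to\bar U\otimes U$ and $\bar R_U\colon\mathbf 1\to U\otimes\bar U$ of the conjugate equations [LR]. They give the categorical trace
$$
\operatorname{tr}(f)=R_U^*(1\otimes f)R_U=\bar R_U^*(f\otimes1)\bar R_U
$$
and the dimensions $d_i=\operatorname{tr}(1_i)\ge1$.

We work in the completion of $\mathcal C$ under countable direct sums [NY, JP]. An object $Y$ of this completion is given by its multiplicity Hilbert spaces $\operatorname{Hom}(k,Y)$, $k\in I$, and a morphism is a bounded family of operators between such spaces. The tensor product distributes over direct sums, and $T\mapsto T\otimes1$ is normal. The identities between morphisms below use only the conjugate equations and the interchange law $(T\otimes1)(1\otimes f)=(1\otimes f)(T\otimes1)$.

Fix a countable alphabet $\Lambda$ with a fixed-point-free involution $a\mapsto\bar a$. To each pair $\{a,\bar a\}$ assign conjugate objects $X_a,X_{\bar a}$ and a standard solution $(R_a,R_{\bar a})$, where $R_a\colon\mathbf 1\to X_{\bar a}\otimes X_a$. Do this so that every $i\in I$ equals $X_a$ for infinitely many $a$. When $X_a=\mathbf 1$, take $X_{\bar a}=\mathbf 1$ and $R_a=R_{\bar a}=1$. Put
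$$
\mathcal F=\bigoplus_{n\ge0}\ \bigoplus_{a_1,\dots,a_n\in\Lambda}X_{a_1}\otimes\cdots\otimes X_{a_n}.
$$
Let $\omega\colon\mathbf 1\to\mathcal F$ be the inclusion of the empty word, and let $L_a\colon\mathcal F\otimes X_a\to\mathcal F$ be the inclusion of the words ending in $a$. These are isometries with mutually orthogonal ranges. Define
$$
s_a=L_a+(1_{\mathcal F}\otimes R_a^*)(L_{\bar a}^*\otimes1_{X_a})\colon\ \mathcal F\otimes X_a\to\mathcal F .
$$

**Definition 4.2.** For $U,V\in\mathcal C$, let $\mathcal M(U,V)\subset\operatorname{Hom}(\mathcal F\otimes U,\mathcal F\otimes V)$ be the smallest family of $\sigma$-weakly closed subspaces that is closed under composition and adjoints and contains
$$
1_{\mathcal F}\otimes f\quad(f\text{ a morphism of }\mathcal C),\qquad s_a\otimes1_U\quad(a\in\Lambda,\ U\in\mathcal C).
$$
For $y\in\mathcal M(U,U)$ put $\operatorname{Tr}(y)=\operatorname{tr}\big((\omega^*\otimes1_U)\,y\,(\omega\otimes1_U)\big)$. Let $M=\mathcal M(\mathbf 1,\mathbf 1)$ and $\tau=\operatorname{Tr}|_M$.

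Tensoring on the right by $1_W$ is normal and takes generators to generators. Hence
$$
\mathcal M(U,V)\otimes1_W\subset\mathcal M(U\otimes W,V\otimes W).
$$

Let $\mathcal N\subset\operatorname{End}\big(\bigoplus_{i\in I}\mathcal F\otimes i\big)$ be the von Neumann algebra with $p_i\mathcal Np_j=\mathcal M(j,i)$, where $p_i$ projects onto the $i$th summand. We give it the weight $y\mapsto\sum_i\operatorname{Tr}(p_iyp_i)$.

**Lemma 4.3.** *We have $\mathcal N\cong\mathcal N(\Gamma)$, preserving the $p_i$ and the weight, for a graph $\Gamma$ on $I$ with $\mu(i)=d_i$ and infinitely many edges between any two vertices.*

*Proof.* Consider the Frobenius reciprocity map
$$
\mathcal C(j,X_a\otimes i)\to\mathcal C(i,X_{\bar a}\otimes j),\qquad f\mapsto\bar f=(1\otimes f^*)(R_a\otimes1_i).
$$
It satisfies $\bar{\bar f}=f$. Since the solutions are standard, it is antiunitary for the inner product $\operatorname{tr}(g^*f)$. Choose orthogonal bases of all these spaces, normalized by $\operatorname{tr}(f^*f)=d_id_j$, so that $f\mapsto\bar f$ takes bases to bases.

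The edges of $\Gamma$ from $i$ to $j$ are the pairs $e=(a,f)$ with $f$ a basis vector of $\mathcal C(j,X_a\otimes i)$, and $\bar e=(\bar a,\bar f)$. There are infinitely many, since $\mathcal C(j,X_a\otimes i)\ne0$ whenever $X_a$ is a simple summand of $j\otimes\bar i$. For such an edge put
$$
\ell_e=(L_a\otimes1_i)(1_{\mathcal F}\otimes f),\qquad x_e=(s_a\otimes1_i)(1_{\mathcal F}\otimes f).
$$
Then $\ell_e^*\ell_{e'}=\delta_{e,e'}\,d_i\,p_j$, and the interchange law gives
$$
x_e=\ell_e+(1_{\mathcal F}\otimes\bar f^{\,*})(L_{\bar a}^*\otimes1_j)=\ell_e+\ell_{\bar e}^*.
$$

The $p_i$ and the $x_e$ generate $\mathcal N$. To see this, decompose every object in a product of generators into simple objects. Morphisms of $\mathcal C$ become scalars. For $g\colon i\to U$ and $h\colon j\to X_a\otimes U$, the generator $s_a\otimes 1_U$ becomes
$$
(1\otimes g^*)(s_a\otimes1_U)(1\otimes h)=(s_a\otimes1_i)\big(1_{\mathcal F}\otimes(1_{X_a}\otimes g^*)h\big),
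$$
which is a linear combination of the $x_e$.

Finally, $\mathcal N$ acts faithfully and normally on $\bigoplus_{k,i}\operatorname{Hom}(k,\mathcal F\otimes i)$. Put $\Omega_k=\omega\otimes1_k$. As $e_1\cdots e_n$ runs over the paths and $k$ is the endpoint, the vectors $\ell_{e_1}\cdots\ell_{e_n}\Omega_k$ span a dense subspace, by semisimplicity. They are orthogonal, by the formula for $\ell_e^*\ell_{e'}$ and because $\ell_e^*\Omega_k=0$. Normalizing them identifies this space with the path space of (F1), and identifies $p_i$, $\ell_e$ and the weight with their counterparts there. ∎

**Corollary 4.4.**

1. *$M\cong L(\mathbb F_\infty)$.*
2. *$\operatorname{Tr}(yz)=\operatorname{Tr}(zy)$ for $y\in\mathcal M(U,V)$ and $z\in\mathcal M(V,U)$.*
3. *For each $U$ there are $\xi_1,\dots,\xi_n\in\mathcal M(\mathbf 1,U)$ with $\sum_r\xi_r\xi_r^*=1$.*

*Proof.* Since $I$ is infinite and $d_i\geq1$, Theorem 3.1 applies to $\mathcal N$. This gives (1). For (2) and (3) we may assume that the objects are simple. Then (2) is the trace property in $\mathcal N$. Statement (3) holds because, in the factor $\mathcal N$, each $p_i$ is a finite sum of projections subequivalent to $p_{\mathbf 1}$. ∎

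### 4.2 The bimodules

**Definition 4.5.** Let $H_U$ be the completion of $\mathcal M(\mathbf 1,U)$ in the norm $\tau(\xi^*\xi)^{1/2}$, with the actions
$$
m\cdot\xi\cdot m'=(m\otimes1_U)\,\xi\,m'\qquad(m,m'\in M).
$$
A morphism $f\in\mathcal C(U,V)$ acts by $\xi\mapsto(1_{\mathcal F}\otimes f)\xi$.

Take $\xi_r$ as in Corollary 4.4(3). The map $\xi\mapsto(\xi_r^*\xi)_r$ identifies the right module $H_U$ with $qL^2(M)^n$, where $q$ is the projection $(\xi_r^*\xi_s)_{r,s}\in M_n(M)$. This has three consequences.

- The right dimension of $H_U$ is $\sum_r\tau(\xi_r^*\xi_r)=\operatorname{Tr}(1)=d(U)$.
- The right bounded vectors are the elements of $\mathcal M(\mathbf 1,U)$, with $M$-valued inner product $\xi^*\eta$.
- The bounded right module maps $H_U\to H_V$ are the elements of $\mathcal M(U,V)$, acting by composition.

The left action is the normal homomorphism $m\mapsto m\otimes1_U$ into $\mathcal M(U,U)$. It is intertwined by each $1_{\mathcal F}\otimes f$. So $U\mapsto H_U$ is a $*$-functor into $M$–$M$ bimodules, and $H_{\mathbf 1}=L^2(M)$.

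**Lemma 4.6.** *The formula $J(\xi\otimes\eta)=(\xi\otimes1_V)\eta$ defines bimodule unitaries $H_U\otimes_MH_V\to H_{U\otimes V}$. They make $U\mapsto H_U$ a unitary tensor functor.*

*Proof.* We have
$$
J(\xi\otimes\eta)^*J(\xi'\otimes\eta')=\eta^*\big((\xi^*\xi')\cdot\eta'\big),
$$
which is the inner product of Connes fusion. So $J$ is an isometry, and it clearly respects both actions. It is onto, because any $\zeta\in\mathcal M(\mathbf 1,U\otimes V)$ satisfies
$$
\zeta=\sum_rJ\big(\xi_r\otimes(\xi_r^*\otimes1_V)\zeta\big).
$$
Naturality in $U$ and $V$ is the interchange law. Both ways of fusing three vectors $\xi,\eta,\theta$ from $H_U,H_V,H_W$ give $(\xi\otimes1_{V\otimes W})(\eta\otimes1_W)\theta$, so $J$ is associative. When $U$ or $V$ is $\mathbf 1$, the map $J$ is the module action, so it is unital. ∎

**Lemma 4.7.** *The bimodule $H_{\bar U}$ is the contragredient of $H_U$. In particular, the left dimension of $H_U$ is $d(\bar U)=d(U)$.*

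*Proof.* For $\xi\in\mathcal M(\mathbf 1,U)$ put
$$
\bar\xi=(\xi^*\otimes1_{\bar U})(1_{\mathcal F}\otimes\bar R_U)\in\mathcal M(\mathbf 1,\bar U).
$$
This map is conjugate linear. By the conjugate equations, the same formula with $R_U$ in place of $\bar R_U$ is its inverse. By the interchange law, $\overline{m\cdot\xi\cdot m'}=m'^*\cdot\bar\xi\cdot m^*$. Finally,
$$
\tau(\bar\xi^{\,*}\bar\xi)=\bar R_U^*\Big(\big[(\omega^*\otimes1)\,\xi\xi^*\,(\omega\otimes1)\big]\otimes1_{\bar U}\Big)\bar R_U=\operatorname{Tr}(\xi\xi^*)=\tau(\xi^*\xi).\qquad∎
$$

The conjugate equations also give $(1_{\mathcal F}\otimes R_U^*)J(\bar\xi\otimes\eta)=\xi^*\eta$. So the evaluation map of $\mathcal C$ goes to the usual evaluation map of bimodules.

**Lemma 4.8.** *Let $i,j\in I$, and let $T\colon H_i\to H_j$ be a bimodule map. Then $T=0$ if $i\ne j$, and $T$ is a scalar if $i=j$.*

*Proof.* As a right module map, $T$ is an element of $\mathcal M(i,j)=p_j\mathcal Np_i$. As a left module map, it satisfies $(m\otimes1_j)T=T(m\otimes1_i)$ for all $m\in M$.

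Choose letters $a_1,a_2,\dots$ from distinct pairs with $X_{a_n}=\mathbf 1$, so that $s_{a_n}\in M$. Put $c_{n,i}=s_{a_n}\otimes1_i$. Up to a phase, $d_i^{1/2}c_{n,i}$ is a loop of $\Gamma$ at $i$, and these loops are distinct for distinct $(n,i)$.

Let $y\in p_j\mathcal Np_i$ and $z\in p_i\mathcal Np_j$ be polynomials in the generators. For large $n$ they do not involve $a_n$ or $\bar a_n$, and (W) gives
$$
\operatorname{Tr}(c_{n,j}^*\,c_{n,j}\,y\,z)=\operatorname{Tr}(yz),\qquad
\operatorname{Tr}(c_{n,j}^*\,y\,c_{n,i}\,z)=\frac{\delta_{i,j}}{d_i}\operatorname{Tr}(y)\operatorname{Tr}(z).
$$
Since $\|c_{n,i}\|\le2$, all four expressions are bounded by $4\|y\|_2\|z\|_2$. By $\|\cdot\|_2$-density of the polynomials, both identities hold in the limit $n\to\infty$ for arbitrary $y$ and $z$ in these corners.

Take $y=T$ and $z=T^*$. The two left sides agree, because $c_{n,j}T=Tc_{n,i}$. Therefore
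$$
\|T\|_2^2=\frac{\delta_{i,j}}{d_i}\,|\operatorname{Tr}(T)|^2 .
$$
If $i\ne j$, this gives $T=0$. If $i=j$, it is the case of equality in the Cauchy–Schwarz inequality for $T$ and $p_i$, so $T\in\mathbb Cp_i$. ∎

*Proof of Theorem A.* We have $M\cong L(\mathbb F_\infty)$ by Corollary 4.4. By Lemmas 4.6 and 4.7, $U\mapsto H_U$ is a unitary tensor functor into the bifinite $M$–$M$ bimodules, with the stated duals and dimensions. It is fully faithful on simple objects by Lemma 4.8, and hence on all objects by semisimplicity. ∎

## 5. The GJS construction in infinite depth

We take from the work of GJS only the description of their factors by graphs ([GJS2]; see also [HP, §2.3]):

> Let $\Gamma_+$ and $\Gamma_-$ be the principal and dual principal graphs of a subfactor planar algebra with $\delta>1$. Weight each vertex by the trace of a corresponding minimal projection. There are $\mathrm{II}_\infty$ factors $\mathfrak M_\pm$ such that $\mathcal N(\Gamma_\pm)$ is a corner of $\mathfrak M_\pm$, and each $M_k$ is a finite corner of $\mathfrak M_+$ or $\mathfrak M_-$.

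This is also the starting point of [H1]. Theorem B will follow from the next statement.

**Theorem 5.1.** *Let $\Gamma$ be infinite, connected and locally finite, with $\mu\ge1$ and $\mu(o)=1$ for some vertex $o$. If $\mathcal N(\Gamma)$ is a factor, then all its nonzero finite corners are isomorphic to $L(\mathbb F_\infty)$.*

Write $N=\mathcal N(\Gamma)$, $D=\ell^\infty(V)$ and $p=p_o$.

**Lemma 5.2.** *There is a subalgebra $Q\subset N$ containing $p$ with $pNp=pQp*L(\mathbb F_\infty)$. Consequently $pNp\cong pNp*L(\mathbb F_\infty)$.*

*Proof.* By König's lemma, $\Gamma$ contains a ray $o=v_0,v_1,v_2,\dots$ of distinct vertices. Let $x_n$ be its edge from $p_{v_{n-1}}$ to $p_{v_n}$. We first turn the ray into a star centered at $o$.

Start with $D_0=D$ and $w_0=p$. Suppose that $w_{n-1}\in D_{n-1}$ is a partial isometry with $w_{n-1}w_{n-1}^*=p$ and $w_{n-1}^*w_{n-1}\le p_{v_{n-1}}$. Cutting and moving over $D_{n-1}$, replace $x_n$ by the two edges
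$$
y_n=w_{n-1}x_n,\qquad x_n'=(p_{v_{n-1}}-w_{n-1}^*w_{n-1})\,x_n,
$$
discarding $x_n'$ if it is zero. Then $y_n$ goes from $p$ to $p_{v_n}$. Write $y_n=h_nw_n$ with $h_n=(y_ny_n^*)^{1/2}$. Since $\mu(v_n)\ge1$, (F4) shows that $h_n$ has no atoms in $pNp$. So $w_nw_n^*=p$ and $w_n^*w_n\le p_{v_n}$. Change the base to $D_n=W^*(D_{n-1},y_n)$ and continue.

Let $S=W^*(D,y_1,y_2,\dots)$. Let $\mathcal R$ consist of the $x_n'$ and the edges off the ray, so that $N=W^*(S,\mathcal R)$. Each finite subfamily of $\mathcal R$ is an edge family over $D_n$ for all large $n$. By normality, $\mathcal R$ is an edge family over $S$.

By Lemma 2.3(2), the $y_n$ form an edge family over $D$, so the $h_n$ are free by (F3). Choose a standard semicircular generator $t_n$ of each diffuse algebra $W^*(h_n)\subset pNp$, and put $S_0=W^*(D,w_1,w_2,\dots)$. Then $S=W^*(S_0,t_1,t_2,\dots)$.

The $v_n$ are distinct, so $w_mw_n^*=\delta_{m,n}\,p$ and $pS_0p=\mathbb Cp$. Hence (W) for the $t_n$ over $S_0$ is just the moment recursion of a free semicircular family. In other words, the $t_n$ are loops at $p$ over $S_0$.

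The endpoints of the edges in $\mathcal R$ lie in $S_0$. So Lemma 2.3(2) shows that the $t_n$ and $\mathcal R$ together form an edge family over $S_0$. Applying it in the other direction, the $t_n$ are loops at $p$ over $Q=W^*(S_0,\mathcal R)$. They generate $N$ together with $Q$, and (F2) finishes the proof. ∎

*Proof of Theorem 5.1.* By Lemma 5.2 and $\operatorname{Tr}(1)=\infty$, the factor $N$ has type $\mathrm{II}_\infty$. Choosing a diffuse abelian subalgebra of each $p_vNp_v$, we obtain a copy of $L^\infty[0,\infty)$ in $N$. In it the $p_v$ are consecutive intervals, and $p=[0,1)$.

Let $\tilde\Gamma$ be obtained from $\Gamma$ by adding infinitely many edges between any two vertices, and put $\tilde N=\mathcal N(\tilde\Gamma)\supset N$. By change of base, the new edges form a complete family over $N$. By Lemma 3.3, we may replace them by a complete family on the intervals $[j,j+1)$.

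These intervals are all equivalent to $p$ in the factor $N$, so the new edges can all be moved to loops at $p$. By (F2) and Lemma 5.2,
$$
p\tilde Np=pNp*L(\mathbb F_\infty)\cong pNp .
$$
Tensoring with $B(\ell^2)$ gives $N\cong\tilde N$, and Theorem 3.1 applies to $\tilde N$. ∎

*Proof of Theorem B.* In infinite depth, $\Gamma_+$ and $\Gamma_-$ are infinite, connected and locally finite. Their weights are dimensions of simple objects, so they are at least $1$, and the root has weight $1$. Each $\mathcal N(\Gamma_\pm)$ is a factor, being a corner of $\mathfrak M_\pm$. Its trace is infinite, so every finite projection of $\mathfrak M_\pm$ is equivalent to one in $\mathcal N(\Gamma_\pm)$. Hence each $M_k$ is isomorphic to a finite corner of $\mathcal N(\Gamma_+)$ or $\mathcal N(\Gamma_-)$, and $M_k\cong L(\mathbb F_\infty)$ by Theorem 5.1. ∎

## References

[BHP] A. Brothier, M. Hartglass and D. Penneys, *Rigid $C^*$-tensor categories of bimodules over interpolated free group factors*, J. Math. Phys. 53 (2012). arXiv:1208.5505.

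[D1] K. Dykema, *Free products of hyperfinite von Neumann algebras and free dimension*, Duke Math. J. 69 (1993).

[D2] K. Dykema, *Interpolated free group factors*, Pacific J. Math. 163 (1994).

[DR] K. Dykema and F. Rădulescu, *Compressions of free products of von Neumann algebras*, Math. Ann. 316 (2000).

[GJS1] A. Guionnet, V. F. R. Jones and D. Shlyakhtenko, *Random matrices, free probability, planar algebras and subfactors*, Clay Math. Proc. 11 (2010). arXiv:0712.2904.

[GJS2] A. Guionnet, V. F. R. Jones and D. Shlyakhtenko, *A semi-finite algebra associated to a subfactor planar algebra*, J. Funct. Anal. 261 (2011). arXiv:0911.4728.

[GY] L. Giorgetti and W. Yuan, *Realization of rigid $C^*$-tensor categories via Tomita bimodules*, J. Operator Theory 81 (2019). arXiv:1712.09311.

[H1] M. Hartglass, *Free product von Neumann algebras associated to graphs, and Guionnet, Jones, Shlyakhtenko subfactors in infinite depth*, J. Funct. Anal. 265 (2013). arXiv:1208.2933.

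[H2] M. Hartglass, *Free probability, planar algebras, and the multicolored Guionnet–Jones–Shlyakhtenko construction*, Ph.D. thesis, UC Berkeley, 2013. arXiv:1311.5277.

[HP] M. Hartglass and D. Penneys, *$C^*$-algebras from planar algebras II: the Guionnet–Jones–Shlyakhtenko $C^*$-algebras*, J. Funct. Anal. 267 (2014). arXiv:1401.2486.

[HY] T. Hayashi and S. Yamagami, *Amenable tensor categories and their realizations as AFD bimodules*, J. Funct. Anal. 172 (2000).

[J] V. F. R. Jones, *Index for subfactors*, Invent. Math. 72 (1983).

[JP] C. Jones and D. Penneys, *Operator algebras in rigid $C^*$-tensor categories*, Comm. Math. Phys. 355 (2017).

[LR] R. Longo and J. E. Roberts, *A theory of dimension*, K-Theory 11 (1997).

[NS] A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.

[NY] S. Neshveyev and M. Yamashita, *Drinfeld center and representation theory for monoidal categories*, Comm. Math. Phys. 345 (2016).

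[O] OpenAI, *An isomorphism of the free group factors*, preprint, September 2026.

[P] S. Popa, *An axiomatization of the lattice of higher relative commutants of a subfactor*, Invent. Math. 120 (1995).

[PS] S. Popa and D. Shlyakhtenko, *Universal properties of $L(\mathbf F_\infty)$ in subfactor theory*, Acta Math. 191 (2003).

[R1] F. Rădulescu, *The fundamental group of the von Neumann algebra of a free group with infinitely many generators is $\mathbb R_+\setminus\{0\}$*, J. Amer. Math. Soc. 5 (1992).

[R2] F. Rădulescu, *Random matrices, amalgamated free products and subfactors of the von Neumann algebra of a free group, of noninteger index*, Invent. Math. 115 (1994).

[S1] D. Shlyakhtenko, *Some applications of freeness with amalgamation*, J. Reine Angew. Math. 500 (1998).

[S2] D. Shlyakhtenko, *$A$-valued semicircular systems*, J. Funct. Anal. 166 (1999).

[Sp] R. Speicher, *Combinatorial theory of the free product with amalgamation and operator-valued free probability theory*, Mem. Amer. Math. Soc. 132 (1998).

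[V] D. Voiculescu, *Circular and semicircular systems and free product factors*, Progr. Math. 92, Birkhäuser, 1990.

[Y] S. Yamagami, *$C^*$-tensor categories and free product bimodules*, J. Funct. Anal. 197 (2003). arXiv:math/9910135.
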